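\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pack}{\textsc{Square-Packing}}
\newcommand{\Cover}{\textsc{Small-Cover}}
\newcommand{\Part}{\textsc{Small-Partitioning}}
\newcommand{\Prof}{\textsc{Profiles}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title{Hardness of Packing, Covering and Partitioning\\ Convex Polygons with Unit Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that packing axis-aligned unit squares into a \emph{convex} polygon is strongly NP-hard. Hardness was previously known for orthogonally convex polygons [Abrahamsen and Stade, FOCS 2024], and the convex case was left open. Covering or partitioning a convex polygon with the fewest pieces that each fit in an axis-aligned unit square is NP-hard as well.

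We also settle two further questions from that work. Packing $2\times2$ squares is NP-hard in \emph{staircase} grid polygons, and packing unit squares that may be \emph{rotated arbitrarily} is NP-hard in staircase polygons, hence in simple polygons.

All reductions start from a numerical matching problem. The polygon does not follow a drawing of the instance. It enforces a family of counting inequalities, which can hold simultaneously only if they are all tight.
\end{abstract}

\tableofcontents

\section{Introduction}

How simple can a container be before it becomes easy to fill it with identical squares? In the problem \Pack, the input is a polygon $P$ and an integer $k$, and we ask whether $P$ contains $k$ interior-disjoint axis-aligned unit squares.

For polygons with holes, NP-hardness goes back to Fowler, Paterson and Tanimoto~\cite{FPT} and to Berman et al.~\cite{BJLSS}. A \emph{grid polygon} is an orthogonal polygon with integer vertices. Baur and Fekete~\cite{BF} conjectured that, for fixed $s$, squares of size $s\times s$ can be packed optimally into simple grid polygons in polynomial time. Abrahamsen and Stade~\cite{AS} showed that the case $s=2$ is in fact NP-hard, even if the polygon is orthogonally convex. To our knowledge, this is the most restricted class for which hardness was known. They left three cases open: convex polygons, staircase grid polygons, and squares that may rotate. We prove hardness in all three. Our main result concerns the first.

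\begin{theorem}\label{thm:convex}
\Pack\ is NP-hard, even for convex polygons.
\end{theorem}

Following~\cite{AS}, a polygon is \emph{small} if it fits in an axis-aligned unit square. The problem \Cover\ asks whether $P$ is a union of at most $k$ small polygons, and \Part\ asks in addition that they be interior-disjoint. Both were shown to be NP-hard for simple polygons in~\cite{AS}.

\begin{theorem}\label{thm:cover}
\Cover\ and \Part\ are NP-hard, even for convex polygons.
\end{theorem}

A convex grid polygon is a rectangle, so the theorems above have no analogue on the grid. There we consider \emph{staircase polygons}: orthogonal polygons whose boundary consists of two chains, each monotone in both $x$ and $y$. They are orthogonally convex, so the case $s=2$ of the next theorem strengthens the main theorem of~\cite{AS}.

\begin{theorem}\label{thm:stair}
For every fixed integer $s\ge2$, it is NP-hard to decide whether $k$ axis-aligned $s\times s$ squares can be packed into a given staircase grid polygon.
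\end{theorem}

Finally, we drop the requirement that the squares be axis-aligned.

\begin{theorem}\label{thm:rot}
It is NP-hard to decide whether $k$ unit squares, each rotated arbitrarily, can be packed into a given staircase polygon.
\end{theorem}

All four theorems hold in the strong sense: $k$ is polynomially bounded, and every coordinate is a quotient of polynomially bounded integers.

\subsection{Other related work on packing}

Allen and Iacono~\cite{AI} proved hardness of packing copies of a polygon that is part of the input into a simple polygon. Several packing problems with many different pieces are $\exists\mathbb R$-complete~\cite{AMS}. Packing $2\times2$ squares into grid polygons is in NP~\cite{EDIO} and has a PTAS~\cite{HM}. Aamand et al.~\cite{A+} gave a PTAS for \Cover\ and proved that it has the same optimum as \Part. Packings of rotated unit squares have mostly been studied in a large square, starting with Erd\H{o}s and Graham~\cite{EG} and Roth and Vaughan~\cite{RV}.

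\subsection{Technical overview}

We use two ideas of Abrahamsen and Stade~\cite{AS}. The first is to ask for as many squares as there are cells in a reference grid, so that a packing is described by one offset per cell. The second is that where a horizontal shift between two rows crosses a vertical shift between two columns, one of the shifts may be forced to step sideways. Our staircase construction also uses versions of their SWITCH gadgets and testers.

What is new is the source of the hardness. Deciding which shift steps aside at each crossing amounts to filling a $0/1$ matrix with bounded row and column sums, a problem governed by the inequalities of Gale and Ryser~\cite{Gale,Ryser}. We let the packing choose the row sums, and we arrange that a positive combination of the inequalities is tight for every choice. The inequalities then force two multisets to be equal, which encodes a numerical matching problem.

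In Section~\ref{sec:convex}, the convex polygon is bounded by two almost axis-parallel edges and by tangents to a parabola. The tilt of the two edges creates tiny shifts between neighbouring rows and columns. The tangents touch the parabola at lattice points, so each can be perturbed independently. The choices come from the fact that two shifts can merge and then cost as much as one. Section~\ref{sec:cover} adapts this construction to covering. Section~\ref{sec:stair} treats staircase polygons. Its construction still works when the offsets are so small that rotations can be analysed to first order.

\section{Packing in convex polygons}\label{sec:convex}

\subsection{Splitting triples}\label{sec:triples}

In \textsc{Numerical Matching with Target Sums}, we are given multisets $A,B,C$ of $n$ positive integers each. The question is whether they can be arranged in $n$ triples $(a,b,c)\in A\times B\times C$ with $a+b=c$, using every element once. This problem is strongly NP-complete~\cite[problem SP17]{GJ}. We fix an instance with polynomially bounded numbers for the rest of the paper.

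Let $m_0$ be the largest number, and add $m_0$, $2m_0$, $3m_0$ to the elements of $A$, $B$, $C$, respectively. This preserves the answer and makes $a<b<c$ for all $a\in A$, $b\in B$, $c\in C$. Let $m$ be the new largest number. List all $N\le n^3$ triples of elements with $a+b=c$, treating equal elements as distinct. We may assume that $\sum A+\sum B=\sum C$ and that every element of $C$ is in a triple, since otherwise the answer is no. Let $C^*$ be the multiset of the third entries of all $N$ triples, with one copy of $C$ removed. The \emph{target} is the multiset
\[Y=A\uplus B\uplus C^*.\]

A \emph{selection} declares each triple $(a,b,c)$ either \emph{split} or \emph{whole}. A split triple contributes $a$ and $b$, and a whole triple contributes $c$. The multiset $X$ of all contributions is the \emph{outcome}. Every outcome satisfies $\sum X=\sum Y$.

Define $\ell(x)=\sum_{h=1}^x(m+1-h)$ for $0\le x\le m$, and let $T=\ell(m)$. We call $t=1,\dots,T$ the \emph{rounds}. For a multiset $X$ of integers in $[1,m]$ and $0\le g\le m$, put
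\[
d_t(X)=\#\{x\in X:\ell(x)\ge t\},\qquad
e_g(X)=\sum_{x\in X}(\ell(x)-\ell(g))^+=\sum_{t>\ell(g)}d_t(X),
\]
where $z^+=\max(z,0)$.

\begin{lemma}\label{lem:select}
The following are equivalent.
\begin{enumerate}
\item[(a)] The matching instance has a solution.
\item[(b)] Some selection has outcome $Y$.
\item[(c)] Some selection has an outcome $X$ with $e_g(X)\le e_g(Y)$ for all $0\le g<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the triples of a solution gives outcome $Y$. Conversely, suppose that the outcome is $Y$. As the ranges of $A,B,C$ are disjoint, the entries of the split triples form the multisets $A$, $B$ and $C$, and we have a solution. Clearly (b) implies (c).

Assume (c). Let $\Delta_h=\#\{x\in X:x\ge h\}-\#\{y\in Y:y\ge h\}$ and
\[G_g=e_g(X)-e_g(Y)=\sum_{h>g}(m+1-h)\Delta_h\le0 .\]
Since $G_m=0$, we get
\[
0=\sum X-\sum Y=\sum_{h=1}^m\Delta_h=\sum_{h=1}^m\frac{G_{h-1}-G_h}{m+1-h}
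=\frac{G_0}{m}+\sum_{g=1}^{m-1}\Big(\frac1{m-g}-\frac1{m+1-g}\Big)G_g .
\]
All coefficients are positive, so all $G_g$ vanish. Hence all $\Delta_h$ vanish, and $X=Y$.
\end{proof}

\subsection{Profiles}

The following problem describes how the horizontal offsets of the rows will change from left to right. An instance of \Prof\ consists of:

\medskip\noindent
\textbf{Input:} Positive integers $K,T$, integers $\rho(0),\dots,\rho(K)$ with $0\le\rho(j)\le j$, and integer \emph{budgets} $D_1,\dots,D_T\in[0,K]$.

\noindent
\textbf{Question:} Are there functions $f_0,\dots,f_T\colon\{0,\dots,K\}\to\Z$ with
\begin{align}
&j\ge f_0(j)\ge f_1(j)\ge\dots\ge f_T(j)\ge\rho(j)\quad\text{for all }j,\tag{F1}\\
&|E_t|\le D_t\quad\text{for all }t,\quad\text{where }E_t=\{0\le j<K: f_t(j+1)>f_{t-1}(j)\}\,?\tag{F2}
\end{align}

\begin{lemma}\label{lem:prof}
\Prof\ is NP-hard.
\end{lemma}

\begin{proof}
Take $T$ as above, $K=N(2T+1)$ and $D_t=d_t(Y)\le N+n\le K$. Divide $\{1,\dots,K\}$ into $N$ blocks of $2T+1$ consecutive integers, one for each triple. If the block of $(a,b,c)$ starts at $o$, it contains the two intervals
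\[
I=[\,o,\ o+T-\ell(a)\,],\qquad J=[\,o+\ell(c)-\ell(a),\ o+\ell(c)-\ell(a)+T-\ell(b)\,].
\]
The lengths of $I$, $J$ and $I\cap J=[\min J,\max I]$ are $T-\ell(a)$, $T-\ell(b)$ and $T-\ell(c)$. Let $\rho(j)$ be the largest left endpoint of an interval whose right endpoint is at most $j$, or $0$ if there is none.

A \emph{walker} in an interval is a non-decreasing sequence $p(0),\dots,p(T)$ of integers in that interval. It \emph{waits} in round $t$, at position $p(t)$, if $p(t)=p(t-1)$. A walker in an interval of length $T-\ell(x)$ waits in at least $\ell(x)$ rounds.

Suppose that some selection has outcome $Y$. For a split triple, take the walkers
\[p_I(t)=\min I+(t-\ell(a))^+,\qquad p_J(t)=\min J+(t-\ell(b))^+.\]
For a whole triple, take
\[p_J(t)=\min J+(t-\ell(c))^+,\qquad p_I(t)=\min\{o+t,\ p_J(t)\}.\]
In the second case $p_J(t)\le\max I$, so $p_I$ stays in $I$. Moreover, $p_I$ waits only when $p_J$ waits at the same position. Thus waiting takes place at no more than $d_t(Y)$ positions in round $t$.

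Let $f_t(j)$ be the largest left endpoint of an interval whose walker has $p(t)\le j$, or $0$ if there is none. Then (F1) holds. If $j\in E_t$, some walker has $p(t)\le j+1$ and $p(t-1)>j$, so it waits at $j+1$. This gives (F2).

Conversely, let $f_0,\dots,f_T$ be a solution. For each interval $[v,v']$, put $p(t)=\min\{j:f_t(j)\ge v\}$. By (F1), this is a walker in $[v,v']$. If it waits at $j+1$ in round $t$, then $f_t(j+1)\ge v>f_{t-1}(j)$, so $j\in E_t$.

Declare a triple split if $p_I(t)\ne p_J(t)$ for all $t$. Otherwise declare it whole, and replace its two walkers by one that follows $p_J$ until they meet and $p_I$ afterwards. This walker lies in $I\cap J$. Each element $x$ of the outcome $X$ now has a walker that waits at least $\ell(x)$ times, and so at least $\ell(x)-\ell(g)$ times after round $\ell(g)$. No two of these walkers are ever at the same position. Therefore
\[e_g(X)\le\sum_{t>\ell(g)}|E_t|\le\sum_{t>\ell(g)}D_t=e_g(Y),\]
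and Lemma~\ref{lem:select} completes the proof.
\end{proof}

\subsection{Cells and offsets}

The \emph{cell} $(i,j)\in\Z^2$, in column $i$ and row $j$, is the set $[i,i+1)\times[j,j+1)$. The \emph{position} of an axis-aligned unit square is its lower left corner. A packing has at most one position in each cell. We write the position in cell $(i,j)$ as $(i+u(i,j),\,j+w(i,j))$ and call $u$ and $w$ the \emph{offsets}. The squares are interior-disjoint if and only if the following conditions hold for all pairs of occupied cells:
\begin{align}
&u(i,j)\le u(i+1,j),\qquad w(i,j)\le w(i,j+1),\tag{P1}\\
&u(i,j)\le u(i+1,j+1)\quad\text{or}\quad w(i,j)\le w(i+1,j+1),\tag{P2}\\
&u(i,j+1)\le u(i+1,j)\quad\text{or}\quad w(i+1,j)\le w(i,j+1).\tag{P3}
\end{align}

\subsection{The polygon}\label{sec:polygon}

Consider an instance of \Prof, and let $R=K+T$. We use the rows $0,\dots,R$. Round $t$ gets the \emph{query row} $j_t=R+1-t$, so the query rows are the rows $j>K$. For these we set $\rho(j)=j$. Define
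\[
\lambda_j=2R(R^2+1-j^2),\qquad W=\lambda_0,\qquad \Lambda=\{(i,j)\in\Z^2:0\le j\le R,\ 0\le i\le\lambda_j\}.
\]
Note that $\lambda_R=2R$ and $\lambda_{j-1}-\lambda_j\ge2R$. Let $s_j=4Rj$ and $L_j(x,y)=(x-\lambda_j)+s_j(y-j)$. For $(i,j')\in\Lambda$ we have
\begin{equation}\label{eq:tangent}
L_j(i,j')=(i-\lambda_{j'})-2R(j-j')^2,
\end{equation}
which is at most $-1$ unless $(i,j')=(\lambda_j,j)$.

We need three scales. Let $M=100R^2W$, $\eta=M^{-2}$, $\beta=M^{-3}$ and $\sigma=M^{-4}$. Then
\begin{equation}\label{eq:scales}
s_R(W+3)\sigma\le\beta/10,\qquad \beta(R+2)\le\beta(W+1)\le\eta/10,\qquad \beta(R+1)\eta\le\sigma/100 .
\end{equation}
Moving a point by at most $(W+1)\eta$ in each coordinate changes every $L_j$ by less than $1/2$.

Put $\gamma_t=\lambda_{j_t}-(j_t-K)-D_t\in[0,W]$ and
\[
\eps_j=\beta(R+1-\rho(j))+
\begin{cases}\beta/4&\text{if }j\le K,\\ s_j\sigma(W+1-\gamma_t)&\text{if }j=j_t.\end{cases}
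\]
Let $Q$ be the convex polygon given by
\[
x\ge\beta(R+1-y),\qquad y\ge\sigma(W+1-x),\qquad y\le R+\sigma(W+1),\qquad L_j(x,y)\le\eps_j\quad(0\le j\le R).
\]
Our instance is $P=Q+[0,1]^2$ and $k=|\Lambda|$. Since $Q$ is convex, a unit square lies in $P$ exactly when its position lies in $Q$.

Every point $(x,y)\in Q$ lies in a cell of $\Lambda$. Indeed, $y<R+1$ gives $x>0$, and $x\le W+\eps_0$ gives $y>0$. For $j=\lfloor y\rfloor$ we then have $\lfloor x\rfloor-\lambda_j\le L_j(x,y)<1$. So a packing of $k$ squares has exactly one position in each cell of $\Lambda$.

\subsection{Packing the polygon}

\begin{lemma}\label{lem:packyes}
If the instance of \Prof\ has a solution, then $k$ squares can be packed into $P$.
\end{lemma}

\begin{proof}
For each round $t$ we draw a path downwards from the end of its query row. Its column in row $j$ is $\pi_t(j)$, where $\pi_t(j_t)=\lambda_{j_t}$ and
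\[
\pi_t(j)=\begin{cases}\pi_t(j+1)-1&\text{if }j\ge K\text{ or }j\in E_t,\\ \pi_t(j+1)&\text{otherwise.}\end{cases}
\]
The path stays in the columns $[\lambda_{j_t}-R,\lambda_{j_t}]$, so the paths are disjoint and ordered from left to right. By (F2), $\pi_t(0)\ge\gamma_t$. Put $\pi_t(j)=\infty$ for $j>j_t$, and $\pi_0(0)=0$.

Let $z(i,j)=\#\{t\ge1:\pi_t(j)\le i\}$. This is non-decreasing in $i$ and non-increasing in $j$. Give a cell $(i,j)\in\Lambda$ with $z=z(i,j)$ the labels and offsets
\[
r=\begin{cases}f_z(j)&\text{if }j\le K,\\ j&\text{if }j>K,\end{cases}\qquad c=\pi_z(0),\qquad u=\beta(R+1-r),\qquad w=\sigma(W+1-c).
\]

Conditions (P1) and (P3) follow from (F1) and the monotonicity of $z$. For (P2), the inequality for $w$ holds unless $t=z(i+1,j+1)$ exceeds $z(i,j)$. In that case $\pi_t(j+1)\le i+1\le\pi_t(j)$, so the path goes straight down. Hence $j<K$ and $j\notin E_t$, and
\[r(i+1,j+1)=f_t(j+1)\le f_{t-1}(j)\le r(i,j).\]
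This is the inequality for $u$.

It remains to see that the positions lie in $Q$. The first three constraints hold because $0\le r(i,j)\le j$, $c\ge0$ and $c(i,0)\le i$. By~\eqref{eq:tangent}, the constraint on $L_j$ needs to be checked only in the cell $(\lambda_j,j)$, where it reads $u+s_jw\le\eps_j$. For $j\le K$, it follows from $r\ge\rho(j)$ and~\eqref{eq:scales}. For $j=j_t$, it follows from $r=j$ and $c=\pi_t(0)\ge\gamma_t$.
\end{proof}

\subsection{Verifying the construction}

\begin{lemma}\label{lem:packno}
If $k$ squares can be packed into $P$, then the instance of \Prof\ has a solution.
\end{lemma}

\begin{proof}
Let $r$ and $c$ be the integers nearest to $R+1-u/\beta$ and $W+1-w/\sigma$, with ties rounded up. By (P1), $r$ is non-increasing in $i$ and $c$ is non-increasing in $j$. By (P2),
\begin{equation}\label{eq:diag}
r(i+1,j+1)>r(i,j)\implies c(i+1,j+1)\le c(i,j).
\end{equation}

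We first read off the boundary conditions. We have $w(0,j)\le w(0,R)\le\sigma(W+1)$, so the left edge of $Q$ gives
\begin{equation}\label{eq:left}
u(i,j)\ge u(0,j)\ge\beta(R+1-j)-\sigma/10 .
\end{equation}
Hence $r(i,j)\le j$. Likewise $u(i,0)\le u(W,0)\le\eps_0\le1/10$, so the bottom edge gives $c(i,0)\le i$.

In the cell $(\lambda_j,j)$ we have $u+s_jw\le\eps_j\le\beta(R+1-\rho(j)+1/4)$. So $r\ge\rho(j)$ in all of row $j$, and in particular $r=j$ in a query row. For $j=j_t$, subtracting~\eqref{eq:left} from $u+s_jw\le\eps_j$ gives $s_jw\le s_j\sigma(W+1-\gamma_t)+\sigma/10$. Hence $c(\lambda_{j_t},j_t)\ge\gamma_t$.

For each $t$, follow a path from $(\lambda_{j_t},j_t)$ down to row $0$. From $(i+1,j+1)$, step diagonally to $(i,j)$ if $r(i+1,j+1)>r(i,j)$, and straight to $(i+1,j)$ otherwise. All steps with $j\ge K$ are diagonal, and by~\eqref{eq:diag} the label $c$ never decreases along the path. Let $\pi_t(j)$ be the column of the path in row $j$, and let $\pi_0\equiv0$. As before, $\pi_0(j)<\pi_1(j)<\dots<\pi_T(j)$ for $j\le K$.

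The functions $f_t(j)=r(\pi_t(j),j)$ satisfy (F1). If path $t$ steps straight from row $j+1\le K$ to row $j$, then
\[f_t(j+1)\le r(\pi_t(j)-1,j)\le f_{t-1}(j),\]
so $j\notin E_t$. Thus every element of $E_t$ gives a diagonal step, and
\[\gamma_t\le c(\lambda_{j_t},j_t)\le c(\pi_t(0),0)\le\pi_t(0)\le\lambda_{j_t}-(j_t-K)-|E_t| .\]
This is (F2).
\end{proof}

The polygon has $O(R)$ edges, and all numbers involved are quotients of integers polynomial in $R$. Lemmas~\ref{lem:prof}, \ref{lem:packyes} and~\ref{lem:packno} therefore prove Theorem~\ref{thm:convex}.

\section{Covering and partitioning}\label{sec:cover}

A square meets a convex polygon $P$ in a convex set. So $P$ is a union of at most $k$ small polygons if and only if it can be covered by $k$ axis-aligned unit squares. Aamand et al.~\cite{A+} proved that, for every polygon, a minimum cover and a minimum partition by small polygons have the same number of pieces. To prove Theorem~\ref{thm:cover}, it thus suffices to show that covering by squares is NP-hard.

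\subsection{The polygon}

We keep $\Lambda$, $L_j$, the query rows and the scales from Section~\ref{sec:polygon}. Put $\gamma'_t=\lambda_{j_t}+(j_t-K)+D_t\le W$ and
\[
\eps'_j=\beta\rho(j)+\begin{cases}0&\text{if }j\le K,\\ s_j\sigma(W+1-\gamma'_t)&\text{if }j=j_t.\end{cases}
\]
Note that $\eps'_0=0$. Let $k=|\Lambda|$, and let $P$ be the convex polygon given by
\[
x\ge\beta y,\qquad y\ge\sigma(W+2-x),\qquad y\le R+\tfrac12,\qquad L_j(x-1,y)\le\eps'_j\quad(0\le j\le R).
\]
A cover will have one square $S_{ij}$ for each $(i,j)\in\Lambda$, with position $(i+u(i,j),\,j+w(i,j))$. The conditions that replace (P1) and (P2) are
\begin{align}
&u(i+1,j)\le u(i,j),\qquad w(i,j+1)\le w(i,j),\tag{C1}\\
&u(i+1,j+1)\le u(i,j)\quad\text{or}\quad w(i,j+1)\le w(i+1,j).\tag{C2}
\end{align}

\subsection{Covering the polygon}

\begin{lemma}\label{lem:coveryes}
If the instance of \Prof\ has a solution, then $k$ squares cover $P$.
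\end{lemma}

\begin{proof}
The paths now move to the right as they descend. Let $\pi_t(j)=\lambda_{j_t}+1$ for $j\ge j_t-1$. For smaller $j$, let $\pi_t(j)=\pi_t(j+1)+1$ if $j\ge K$ or $j\in E_t$, and $\pi_t(j)=\pi_t(j+1)$ otherwise. Path $t$ stays in the columns $[\lambda_{j_t}+1,\lambda_{j_t}+R]$, and $\pi_t(0)\le\gamma'_t$. Put $\pi_{T+1}(0)=W$.

Let $z(i,j)=\#\{t\le T:\pi_t(j)<i\}$, which is non-decreasing in both $i$ and $j$. Define $r$ from $z$ as in Lemma~\ref{lem:packyes}, and set
\[c=\pi_{z+1}(0),\qquad u=\beta r,\qquad w=\sigma(W+1-c).\]
The offsets are non-negative, (C1) holds, and $w$ is also non-increasing in $i$.

In (C2), the inequality for $w$ holds unless $t=z(i+1,j)$ exceeds $z(i,j+1)$. Then $\pi_t(j)=\pi_t(j+1)=i$. Since $(i+1,j+1)\in\Lambda$, this forces $j<K$ and $j\notin E_t$. So $r(i+1,j+1)\le f_t(j+1)\le f_{t-1}(j)\le r(i,j)$, and (C2) holds.

It suffices to cover the points $p=(i+\xi,j+\zeta)\in P$ with $i,j\in\Z$ and $0<\xi,\zeta<1$. For these, either $(i,j)\in\Lambda$, or $1\le j\le R$ and $i=\lambda_j+1$. Write $\NE,\NW,\SE,\SW$ for the squares of the cells $(i,j)$, $(i-1,j)$, $(i,j-1)$, $(i-1,j-1)$. An eastern square covers $p$ horizontally if $\xi\ge u$, and a western one if $\xi\le u$. A northern square covers $p$ vertically if $\zeta\ge w$, and a southern one if $\zeta\le w$. There are four cases.

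\emph{Case $j=0$.} Here $u_{\NE}=0$, and $\zeta\ge\sigma(W+1-i)\ge w_{\NE}$ because $c(i,0)\ge i$. So $\NE$ covers $p$.

\emph{Case $i=0$, $j\ge1$.} Here $\xi\ge\beta j\ge\max(u_{\NE},u_{\SE})$ and $w_{\NE}\le w_{\SE}$. So $\NE$ or $\SE$ covers $p$.

\emph{Case $i,j\ge1$, $(i,j)\in\Lambda$.} Suppose that $p$ is uncovered. If $\zeta<w_{\NE}$, then $\zeta$ is below both $w_{\SE}$ and $w_{\SW}$, and one of these two squares covers $p$. Hence $\xi<u_{\NE}\le u_{\NW}$. As $p$ avoids $\NW$, $\SW$ and $\SE$, we obtain in turn $\zeta<w_{\NW}\le w_{\SW}$, then $\xi>u_{\SW}\ge u_{\SE}$, and then $\zeta>w_{\SE}$. So $u_{\SW}<u_{\NE}$ and $w_{\SE}<w_{\NW}$, contrary to (C2).

\emph{Case $i=\lambda_j+1$.} The cells of $\NW,\SW,\SE$ have the same value of $z$, namely $T$ if $j\le K$ and $t-1$ if $j=j_t$. So they have a common vertical offset $w$. From $r\ge\rho(j)$ and $\pi_t(0)\le\gamma'_t$ we get
\[u_{\NW}+s_jw\ge\eps'_j\ge\xi+s_j\zeta .\]
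If $\zeta\le w$, then $\SW$ or $\SE$ covers $p$. Otherwise $\xi\le u_{\NW}$, and $\NW$ covers $p$.
\end{proof}

\subsection{Verifying the construction}

\begin{lemma}\label{lem:coverno}
If $k$ squares cover $P$, then the instance of \Prof\ has a solution.
\end{lemma}

\begin{proof}
Let $x_i=i+(i+1)\eta$. By~\eqref{eq:tangent} and~\eqref{eq:scales}, the \emph{reference points} $(x_i,x_j)$ with $(i,j)\in\Lambda$ lie in $P$. Their pairwise $L_\infty$-distances exceed $1$, so every square contains exactly one of them. Call the square containing $(x_i,x_j)$ $S_{ij}$. It covers only points within $L_\infty$-distance $1$ of $(x_i,x_j)$.

The segment between two neighbouring reference points can be covered only by their two squares, which gives (C1). If (C2) fails, there is a point to the right of $S_{ij}$, to the left of $S_{i+1,j+1}$, above $S_{i+1,j}$ and below $S_{i,j+1}$. It lies in the rectangle spanned by their four reference points. So it belongs to $P$, and no other square reaches it. Hence (C2) holds.

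Let $r$ and $c$ be the integers nearest to $u/\beta$ and $W+1-w/\sigma$, with ties rounded up. We test the cover at several points, all of which lie in $P$ by~\eqref{eq:tangent} and~\eqref{eq:scales}.
\begin{enumerate}
\item Only $S_{0j}$ can cover $(\beta x_j,x_j)$. So $u(i,j)\le u(0,j)\le\beta j+\sigma/100$, and $r(i,j)\le j$.

\item Only $S_{W0}$ can cover $(W+1,\eta)$, so $u\ge0$ in row $0$. Consequently, only $S_{i0}$ can cover $(i+0.9,\ \sigma(W+1.1-i))$. So $c(i,0)\ge i$, and $w\le\sigma(W+2)$ everywhere.

\item For $j\ge1$, take the point $(\lambda_j+1+\xi,\ j+\zeta)$ with $\zeta=\sigma(W+3)$ and $\xi=\eps'_j-s_j\zeta$. It is above all squares of lower rows, and to the right of all other squares except $S_{\lambda_j,j}$. So $u(\lambda_j,j)\ge\xi\ge\beta\rho(j)-\beta/10$. Hence $r\ge\rho(j)$ in row $j$. For $j=0$, this follows from item~2.

\item For $j=j_t$, take the point of the same form with $\xi=\beta j+\sigma/10$ and $\zeta=(\eps'_j-\xi)/s_j$. Only rows $j$ and $j-1$ reach it. By item~1, their squares in columns $i\le\lambda_j$ end to its left. Squares in columns $i\ge\lambda_j+2$ start at $x_i-1>\lambda_j+1+\eta$ or later, which is to its right. So $w(\lambda_j+1,j-1)\ge\zeta$, and $c(\lambda_j+1,j-1)\le\gamma'_t$.
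\end{enumerate}

For each $t$, follow a path from $(\lambda_{j_t}+1,j_t-1)$ down to row $0$. From $(i,j+1)$, step diagonally to $(i+1,j)$ if $r(i+1,j+1)>r(i,j)$, and straight to $(i,j)$ otherwise. All cells involved are in $\Lambda$, since $\lambda_{j_t-1}\ge\lambda_{j_t}+2R$. Steps with $j\ge K$ are diagonal, and by (C1) and (C2) the label $c$ never increases along the path.

Let $\pi_t(j)$ be the column of the path in row $j$. The functions $f_0(j)=r(0,j)$ and $f_t(j)=r(\pi_t(j)+1,j)$ satisfy (F1). A straight step to row $j$ gives $f_t(j+1)\le r(\pi_t(j),j)\le f_{t-1}(j)$, so $j\notin E_t$. Therefore
\[\gamma'_t\ge c(\pi_t(0),0)\ge\pi_t(0)\ge\lambda_{j_t}+1+(j_t-1-K)+|E_t|,\]
which is (F2).
\end{proof}

Lemmas~\ref{lem:prof}, \ref{lem:coveryes} and~\ref{lem:coverno} prove Theorem~\ref{thm:cover}.

\section{Packing in staircase polygons}\label{sec:stair}

With $2\times2$ squares on the grid, an offset has only two values, and we cannot use profiles. We return to the selections of Section~\ref{sec:triples}.

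\subsection{Schematics of the construction}

The schematic consists of horizontal and vertical \emph{wires}. Each has a \emph{center}, which is a row or a column, and two \emph{capacities} $\cp^+$ and $\cp^-$. Let $\mu=N^2+1$ and $G=N+\mu T$, and let $Z$ be an integer larger than all the capacities below.

The $q$th triple $(a,b,c)$ gets a \emph{choice row} and a \emph{choice column}, which together form a \emph{switch}. There are also $\mu T$ \emph{tester rows} and $\mu T$ \emph{tester columns}. Those of each kind are numbered $p=1,\dots,\mu T$, and $\mu$ of them belong to each round $t$.
\[
\begin{array}{l|c|c|c}
\text{wire}&\text{center}&\cp^+&\cp^-\\\hline
\text{choice row}&3Zq&\mu(T-\ell(a))+N&\mu(T-\ell(b))+N\\
\text{choice column}&-3Zq&\mu(T-\ell(c))&0\\
\text{tester row}&3Z(G+p)&d_t(C^*)&N\\
\text{tester column}&3Z(G+p)&d_t(A)&d_t(B)
\end{array}
\]

Let $H=3Z(2G+1)$. A horizontal wire with center $y$ \emph{crosses} a vertical wire with center $x$ if $0<x+y<H$. Every choice wire crosses all testers perpendicular to it, and no two testers cross. We never have $x+y=H$, and $x+y=0$ holds only within a switch.

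An \emph{active set} consists of all testers and exactly one wire of each switch. It corresponds to the selection in which a triple is split if its choice row is active. A \emph{charging} assigns every crossing of two active wires to one of the two, separately for the signs $+$ and $-$, so that each wire receives at most $\cp^\pm$ crossings of sign $\pm$.

\begin{lemma}\label{lem:charge}
The matching instance has a solution if and only if some active set has a charging.
\end{lemma}

\begin{proof}
Take a selection with outcome $Y$. Charge each crossing of two choice wires to the row, for both signs. When a choice row crosses a tester of round $t$, charge the tester for sign $+$ if $t\le\ell(a)$, and for sign $-$ if $t\le\ell(b)$. When a choice column crosses a tester of round $t$, charge the tester for sign $+$ if $t\le\ell(c)$, and always for sign $-$. Charge the choice wire in all remaining cases. This respects all capacities.

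Conversely, consider a charging. Write the outcome of the selection as $X_A\uplus X_B\uplus X_C$, according to the three entries of the triples. Fix $g$ and the sign $+$. An active choice row crosses all $\mu(T-\ell(g))$ tester columns of the rounds $t>\ell(g)$. At least $\mu(\ell(a)-\ell(g))^+-N$ of these crossings are charged to testers. Summing over the rows gives
\[\mu\, e_g(X_A)-N^2\le\mu\sum_{t>\ell(g)}d_t(A)=\mu\, e_g(A).\]
Since $\mu>N^2$, integrality yields $e_g(X_A)\le e_g(A)$. The sign $-$ gives $e_g(X_B)\le e_g(B)$ in the same way, and the choice columns give $e_g(X_C)\le e_g(C^*)$. Add the three inequalities and apply Lemma~\ref{lem:select}.
\end{proof}

\subsection{The polygon}

We use the cells of the diagonal band
\[\Gamma=\{(i,j)\in\Z^2:\ 0\le i+j\le H,\ |i|,|j|\le2H\},\]
and let $k=|\Gamma|$. Cells with $i+j=0$ are \emph{sources}, and cells with $i+j=H$ are \emph{sinks}.

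A wire with center $y$ has two \emph{separators}: the rows (or columns) $y+\cp^++1$ and $y-\cp^--1$. Its \emph{zone} consists of the separators and everything between them. Parallel wires have disjoint zones, and every row or column of a zone runs from a source to a sink. Consider two perpendicular wires that do not form a switch. The intersection of their zones lies in $\Gamma$ if they cross, and is disjoint from $\Gamma$ otherwise.

In each cell of $\Gamma$ we \emph{allow} the pairs $(u,w)\in\{0,1\}^2$ that obey these rules:
\begin{itemize}
\item $u=1$ in the source on the center of a tester row, and $w=1$ in the source on the center of a tester column;
\item $u=1$ or $w=1$ in the source $(-3Zq,3Zq)$, where the centers of a switch meet;
\item $u=0$ in the sink of a separator row, and $w=0$ in the sink of a separator column.
\end{itemize}

Fix $0<\eps\le1/2$. An \emph{allowed square} is a unit square with position $(i+\eps u,j+\eps w)$, where $(u,w)$ is allowed in the cell $(i,j)$. Using the coordinatewise order, let $P_\eps$ be the set of points that are at least the lower left corner of some allowed square and at most the upper right corner of some allowed square. This is the region between two staircases that meet only in the upper left and lower right corners of its bounding box. So $P_\eps$ is a staircase polygon.

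\subsection{Packing the polygon}

\begin{lemma}\label{lem:stairyes}
If some active set has a charging, then $k$ axis-aligned unit squares can be packed into $P_\eps$.
\end{lemma}

\begin{proof}
An active horizontal wire $h$ with center $y$ gets two non-decreasing \emph{thicknesses} $\phi_h^\pm(i)$, which start at $0$. We set $u(i,j)=1$ if $y-\phi_h^-(i)\le j\le y+\phi_h^+(i)$ for some such wire, and $u(i,j)=0$ otherwise. The thicknesses $\phi_v^\pm(j)$ of the active vertical wires define $w$ in the same way.

Thicknesses change only at crossings. Let $h$ and $v$ be crossing active wires with centers $y$ and $x$, and fix a sign. Let $p$ count the crossings of this sign to the left of $v$ that are charged to $h$. Let $q$ count those below $h$ that are charged to $v$. One thickness increases by $1$, as follows.
\[
\begin{array}{c|l|l}
\text{sign}&\text{charged to }h&\text{charged to }v\\\hline
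+&\phi_h^+\text{ from column }x+q\text{ to }x+q+1&\phi_v^+\text{ from row }y+p\text{ to }y+p+1\\
-&\phi_h^-\text{ from column }x-q-1\text{ to }x-q&\phi_v^-\text{ from row }y-p-1\text{ to }y-p
\end{array}
\]
Each increase happens inside the zone of the other wire. No thickness exceeds its capacity, so all pairs $(u,w)$ are allowed. Condition (P1) is clear.

Suppose that (P2) fails, so $u=w=1$ in $(i,j)$ and $u=w=0$ in $(i+1,j+1)$. Then there are crossing active wires $h$ and $v$ with
\[j=y+\phi_h^+(i)=y+\phi_h^+(i+1),\qquad i=x+\phi_v^+(j)=x+\phi_v^+(j+1).\]
By symmetry, assume that their crossing is charged to $h$ for the sign $+$. Then $\phi_v^+=q$ throughout the zone of $h$, so $i=x+q$. But $\phi_h^+$ increases from column $x+q$ to the next, a contradiction.

If (P3) fails, we similarly find crossing active wires with
\[j+1=y-\phi_h^-(i)=y-\phi_h^-(i+1),\qquad i+1=x-\phi_v^-(j)=x-\phi_v^-(j+1).\]
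If the crossing is charged to $h$ for the sign $-$, then $i=x-q-1$, and we have the same contradiction. The other case is symmetric. So the allowed squares given by $u$ and $w$ form a packing.
\end{proof}

\subsection{Verifying the construction}

\begin{lemma}\label{lem:stairno}
If $k$ axis-aligned unit squares can be packed into $P_\eps$, then some active set has a charging.
\end{lemma}

\begin{proof}
Every position lies, in the coordinatewise order, between the positions of two allowed squares. So it lies in a cell of $\Gamma$, and every cell is used once. In a source, the position is at least an allowed position of the same cell. In a sink, it is at most one.

Replace every positive offset by $1$. Then (P1)--(P3) still hold, and the three rules are obeyed. In each switch, activate the row if $u=1$ in its source, and the column otherwise. By (P1), $u=1$ on the center of each active horizontal wire and $u=0$ on each separator row. The same holds for $w$ and the columns.

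For a crossing of active wires $h,v$ and a sign, the \emph{test rectangle} is the rectangle of cells bounded by the two centers and the two separators of that sign. We claim that $u$ changes along one of its rows or $w$ changes along one of its columns.

Suppose not. For the sign $+$, there are then consecutive rows $j,j+1$ on which $u$ is $1,0$, and consecutive columns $i,i+1$ on which $w$ is $1,0$. This violates (P2). For the sign $-$, we find the values $0,1$ in both directions, which violates (P3).

Charge the crossing to $h$ if $u$ changes along a row of the test rectangle, and to $v$ otherwise. Such a row is one of the $\cp^\pm$ rows strictly between the center of $h$ and its separator. Along each row of $\Gamma$, the value of $u$ changes at most once, and the test rectangles of different vertical wires use disjoint columns. So $h$ is charged at most $\cp^\pm$ times. The same applies to $v$.
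\end{proof}

Scaling $P_{1/s}$ by $s$ gives a staircase grid polygon of polynomial size. Lemmas~\ref{lem:charge}--\ref{lem:stairno} thus prove Theorem~\ref{thm:stair}.

\subsection{Allowing rotations}

Let $\eps=k^{-8}$. By increasing $Z$, we may assume that $k$ exceeds any given constant. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ below are absolute. We first show that rotated squares must stay close to the grid. The argument uses the observation of Roth and Vaughan~\cite{RV} that an angle between nearby squares wastes area.

\begin{lemma}\label{lem:rigid}
There is $\delta$ with $\eps\le\delta=O(k^{-5})$ such that the following holds. In every packing of $k$ arbitrarily rotated unit squares into $P_\eps$, the squares can be indexed as $S_{ij}$, $(i,j)\in\Gamma$, with each vertex of $S_{ij}$ within distance $\delta$ of the corresponding vertex of the cell $(i,j)$.
\end{lemma}

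\begin{proof}
Let $\Pi$ be the union of the closed cells of $\Gamma$. Shrink each square about its center to side length $1-3\eps$. If $p$ is in a shrunken square, then both $p$ and $p+(\eps,\eps)$ are in $P_\eps$, which implies $p\in\Pi$. Let $\mathcal S$ consist of the shrunken squares and all cells outside $\Gamma$. These squares are interior-disjoint and cover the plane up to an area of $6k\eps$.

\emph{Angles.} Let $S\in\mathcal S$ have a side $e$ with outer normal $\nu$. Erect a rectangle of height $h=24k\eps$ on $e$, outside $S$. At least half of it is covered, and only $O(1)$ members of $\mathcal S$ meet it. So some $S'\in\mathcal S$ contains two points $p,q$ of the rectangle whose projections $p',q'$ on $e$ are $\Omega(1)$ apart.

A line $L$ separating $S$ from $S'$ meets the segments $pp'$ and $qq'$. So it makes an angle $O(h)$ with $e$, and $p,q$ are within distance $h$ of it. If a side of $S'$ makes an angle $\varphi\in(0,\pi/2)$ with $L$, then the part of $S'$ within distance $h$ of $L$ has diameter at most $h/(\sin\varphi\cos\varphi)$. Hence $S'$ is parallel to $S$ up to an angle $O(h)$. The two centers are $O(1)$ apart and lie on opposite sides of $L$, each at distance at least $0.45$ from it. So passing from $S$ to $S'$ advances the center by $0.9-O(h)$ or more in direction $\nu$.

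Repeat this step, always using the side whose normal is closest to the original $\nu$. During the first $k$ steps the orientation changes by $O(kh)=o(1)$, so each step advances in direction $\nu$ and no square is repeated. We therefore reach a cell outside $\Gamma$ within $k$ steps. It follows that every square is axis-aligned up to an angle $O(k^2\eps)$.

\emph{Positions.} Each shrunken square now contains a concentric, half-open, axis-aligned square of side length $1-\gamma$, for a common $\gamma=O(k^2\eps)$. For $\alpha\in\{2k\gamma,\,1-2k\gamma\}$, consider the lattice of points $(1-\gamma)(i,j)+(\alpha,\alpha)$. For $|i|,|j|\le k+1$, the point with index $(i,j)$ is interior to the cell $(i,j)$, and all other lattice points are outside $\Pi$. Each half-open square contains exactly one lattice point. So each $\alpha$ defines a bijection from the squares to $\Gamma$.

Both coordinates of the index of a square are non-increasing in $\alpha$, and their sums over all squares are the same for both bijections. The two bijections therefore agree. So each square contains two points within distance $O(k\gamma)$ of opposite corners of its cell, and we can take $\delta=O(k^3\eps)$.
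\end{proof}

\begin{lemma}\label{lem:rotno}
If $k$ arbitrarily rotated unit squares can be packed into $P_\eps$, then some active set has a charging.
\end{lemma}

\begin{proof}
We give each square $S_{ij}$ four offsets. Its left side meets the lines $y=j+2\delta$ and $y=j+1-2\delta$ at $x=i+\eps u^-$ and $x=i+\eps u^+$. Its bottom side meets the lines $x=i+2\delta$ and $x=i+1-2\delta$ at $y=j+\eps w^-$ and $y=j+\eps w^+$. If the square is rotated by $\theta=O(\delta)$, then
\begin{equation}\label{eq:theta}
u^--u^+=w^+-w^-=(1-4\delta)\tan\theta/\eps .
\end{equation}
The four chords have length $1/\cos\theta\in[1,1+O(\delta^2)]$. So $u^-$ and $u^+$ are non-decreasing along rows, and $w^-$ and $w^+$ are non-decreasing along columns. Over a distance $O(\delta)$, a side deviates by $O(\delta^2)$ from an axis-parallel line. Choose $\kappa=O(\delta^2/\eps)=O(k^{-2})$ so that $\eps\kappa$ bounds all such errors below. Call a cell \emph{flat} if the differences in~\eqref{eq:theta} are at most $\kappa$ in absolute value.

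The endpoints of the chords lie in $P_\eps$. In a source, this gives $u^\pm,w^\pm\ge0$. In a sink, it gives $u^\pm,w^\pm\le1$, as well as $u^\pm\le0$ on a separator row and $w^\pm\le0$ on a separator column. Hence $u^-=u^+=0$ on every separator row and $w^-=w^+=0$ on every separator column. In particular, $\theta=0$ on all separators.

In the source $(i,j)$ of a switch, the lower left vertex of $S_{ij}$ has $x\ge i+\eps$ or $y\ge j+\eps$. Activate the row in the first case and the column otherwise. The source of a tester satisfies the corresponding inequality too. So $u^-\in[1-\kappa,1]$ along the center of every active horizontal wire.

Where this center enters the zone of a vertical wire, it meets a separator, and there $u^+=u^-$. From that point on, $u^+\in[1-\kappa,1]$ as well, so the cells are flat. The same holds for vertical wires. We conclude that \emph{all boundary cells of every test rectangle are flat}.

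Since $8k\kappa<1/2$, some $\tau\in[1/4,3/4]$ is at distance more than $\kappa$ from all $4k$ offsets. Let $\bar u^\pm,\bar w^\pm$ be $1$ where the offset exceeds $\tau$, and $0$ elsewhere. In a flat cell, $\bar u^-=\bar u^+$ and $\bar w^-=\bar w^+$.

Suppose that, in some test rectangle, $\bar u^-$ is constant along every row and $\bar w^-$ is constant along every column. By monotonicity and the flatness of the boundary, $\bar u^+=\bar u^-$ and $\bar w^+=\bar w^-$ in the whole rectangle. As in Lemma~\ref{lem:stairno}, we find consecutive rows $j,j+1$ and consecutive columns $i,i+1$ with values $1,0$ for the sign $+$, or $0,1$ for the sign $-$. By the choice of $\tau$ and $\kappa$, the point $(i+1+\eps\tau,\ j+1+\eps\tau)$ is then interior to both $S_{ij}$ and $S_{i+1,j+1}$ in the first case, and to both $S_{i,j+1}$ and $S_{i+1,j}$ in the second. This is impossible.

So $\bar u^-$ changes along a row or $\bar w^-$ changes along a column of every test rectangle. We obtain a charging exactly as in Lemma~\ref{lem:stairno}.
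\end{proof}

Lemmas~\ref{lem:charge}, \ref{lem:stairyes} and~\ref{lem:rotno} prove Theorem~\ref{thm:rot}.

\section{Concluding remarks}

We have not shown hardness when the polygon is convex \emph{and} the squares may rotate. The proof of Lemma~\ref{lem:rigid} needs the uncovered area to be tiny, whereas the polygon of Section~\ref{sec:convex} leaves a large uncovered area along its slanted edges.

Our convex polygons store the instance in their many edges. It would be interesting to know the complexity of \Pack\ in a triangle or a convex quadrilateral whose vertices are given in binary. The complexity of packing unit disks into a simple polygon is also not addressed by our methods.

\begin{thebibliography}{99}

\bibitem{A+}
A.~Aamand, M.~Abrahamsen, R.~Browne, M.~Goswami, P.~N. Kasthurirangan, L.~Kleist, J.~S.~B. Mitchell, V.~Polishchuk and J.~Stade.
Covering and partitioning complex objects with small pieces.
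In \emph{SoCG 2026}, LIPIcs 367, 1:1--1:16. arXiv:2603.23216.

\bibitem{AMS}
M.~Abrahamsen, T.~Miltzow and N.~Seiferth.
Framework for $\exists\mathbb R$-completeness of two-dimensional packing problems.
\emph{TheoretiCS} 3, Article 11, 2024.

\bibitem{AS}
M.~Abrahamsen and J.~Stade.
Hardness of packing, covering and partitioning simple polygons with unit squares.
\emph{SIAM J. Comput.} 55, FOCS24-29--FOCS24-84, 2026. Preliminary version at FOCS 2024. The open questions are cited from arXiv:2404.09835.

\bibitem{AI}
S.~R. Allen and J.~Iacono.
Packing identical simple polygons is NP-hard.
arXiv:1209.5307, 2012.

\bibitem{BF}
C.~Baur and S.~P. Fekete.
Approximation of geometric dispersion problems.
\emph{Algorithmica} 30(3), 451--470, 2001.

\bibitem{BJLSS}
F.~Berman, D.~S. Johnson, F.~T. Leighton, P.~W. Shor and L.~Snyder.
Generalized planar matching.
\emph{J. Algorithms} 11(2), 153--184, 1990.

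\bibitem{EDIO}
D.~El-Khechen, M.~Dulieu, J.~Iacono and N.~van Omme.
Packing $2\times2$ unit squares into grid polygons is NP-complete.
In \emph{CCCG 2009}, 33--36.

\bibitem{EG}
P.~Erd\H{o}s and R.~L. Graham.
On packing squares with equal squares.
\emph{J. Combin. Theory Ser. A} 19(1), 119--123, 1975.

\bibitem{FPT}
R.~J. Fowler, M.~Paterson and S.~L. Tanimoto.
Optimal packing and covering in the plane are NP-complete.
\emph{Inf. Process. Lett.} 12(3), 133--137, 1981.

\bibitem{Gale}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific J. Math.} 7, 1073--1082, 1957.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{HM}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{J. ACM} 32(1), 130--136, 1985.

\bibitem{RV}
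K.~F. Roth and R.~C. Vaughan.
Inefficiency in packing squares with unit squares.
\emph{J. Combin. Theory Ser. A} 24, 170--186, 1978.

\bibitem{Ryser}
H.~J. Ryser.
Combinatorial properties of matrices of zeros and ones.
\emph{Canad. J. Math.} 9, 371--377, 1957.

\end{thebibliography}

\end{document}
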